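\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\cg}{\operatorname{cong}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}
\begin{frontmatter}
\title{Stronger Lower Bounds on the Approximability of Robust Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In robust network design, capacity is reserved on the edges of an undirected $n$-vertex graph so that every demand vector of a given polytope has a fractional routing, which may depend on the vector. Both the congestion and a linear reservation cost can be approximated within $O(\log n)$. Al-Najjar, Ben-Ameur and Leguay excluded constant ratios unless $P=NP$, and proved an $\Omega(\log n/\log\log n)$ lower bound under the Exponential Time Hypothesis (ETH). We improve both results, for both objectives. We first show that approximation within $\Omega(\log n/\log\log n)$ is NP-hard. We then raise the lower bound under ETH to $\Omega(\log n/\sqrt{\log\log n})$. Finally, we show that approximation within $2^{(\log n)^{1-\varepsilon}}$ is NP-hard if each commodity is restricted to two given paths, or if the graph is directed.
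\end{abstract}
\end{frontmatter}

\section{Introduction}

A network operator has to install capacity before knowing the traffic that it will carry. The polyhedral model of Ben-Ameur and Kerivin~\cite{BK} handles this uncertainty by listing linear constraints that the traffic is expected to satisfy. The network must then accommodate every traffic vector that meets them.

Formally, we are given an undirected graph $G$ with $n$ vertices, a set $\mathcal H$ of commodities, each with two endpoints, and a polytope $\cD\subseteq\mathbb R_+^{\mathcal H}$ of demand vectors. A reservation $u\in\mathbb R_+^{E(G)}$ is feasible if every $d\in\cD$ can be routed fractionally with load at most $u_e$ on each edge $e$. The \emph{minimum congestion} problem asks for a feasible $u$ minimizing $\max_e u_e/c_e$, for given capacities $c_e>0$. The \emph{linear cost} problem minimizes $\sum_e\lambda_eu_e$, for given prices $\lambda_e\ge0$.

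Routing is \emph{dynamic} here: it can be chosen after $d$ is known. If each commodity must instead split its traffic in fixed proportions, the optimum can be computed in polynomial time~\cite{BK,Azar}. This paper is about how well the dynamic optimum can be approximated. The best known ratio is $O(\log n)$. The strongest lower bounds that we know of are those of Al-Najjar, Ben-Ameur and Leguay~\cite{ABL}, and we improve them as follows.

\subsection{Our contributions}

\begin{itemize}
\item Minimum congestion is NP-hard to approximate within $\Omega(\log n/\log\log n)$ (Theorem~\ref{thm:np}). Under $P\ne NP$, only constant ratios had been excluded~\cite[Theorem 2.1]{ABL}.

\item Under ETH, it cannot be approximated within $\Omega(\log n/\sqrt{\log\log n})$ (Theorem~\ref{thm:eth}). The previous bound was $\Omega(\log n/\log\log n)$~\cite[Theorem 3.1]{ABL}. A factor $O(\sqrt{\log\log n})$ still separates the new bound from the best algorithm, and we do not close this gap.

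\item Both bounds also hold for linear costs (Theorem~\ref{thm:lin}).

\item With two given paths per commodity, approximation within $2^{(\log n)^{1-\varepsilon}}$ is NP-hard for every $\varepsilon>0$ (Theorem~\ref{thm:two}). This was known for some constant ratio~\cite[Theorem 5.1]{ABL}. The same bound holds in directed graphs with a single sink and no restriction on paths.
\end{itemize}

\subsection{Related work}

The linear cost problem is coNP-hard in directed~\cite{Gupta} and undirected~\cite{COSS} graphs. Its $O(\log n)$ approximation in undirected graphs is attributed to Gupta (see~\cite{Chekuri,GOS}). For congestion, the same ratio follows from R\"acke's oblivious routing~\cite{Racke}.

The lower bounds of~\cite{ABL} come from a recursive series-parallel construction. For a formula of length $m$, each level of the recursion multiplies the size by $m^{O(1)}$ and adds a constant to the gap. A reduction of polynomial size therefore yields a constant gap. Our first reduction uses no recursion. Our second one reuses the recursion of~\cite{ABL}, including its way of scaling demand polytopes, but inserts a new network that makes each level add $\Omega(\sqrt{\log m})$ to the gap.

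For directed graphs, the same authors give an $O(n)$ approximation~\cite{ABLdir}. They also consider a more general problem with flow restrictions, for which they exclude the ratios $n^{c/\log\log n}$ and $2^{(\log n)^{1-\varepsilon}}$ under two different complexity assumptions. Our directed bound equals the second of these ratios and needs no flow restrictions.

Several of our tools have earlier sources. Writing a proof system as a polytope of local distributions goes back to hardness results for quadratic programming~\cite{BR,FL}. An expander joined to one extra vertex by thin edges was used by Goyal, Olver and Shepherd~\cite{GOS}, following~\cite{COSS}, to separate dynamic from static routing. The cut argument in the proof of Lemma~\ref{lem:np} is essentially theirs. Large girth as a way of making unintended paths long appears in the reductions of Andrews~\cite{Andrews} and of Andrews and Zhang~\cite{AZ}. We obtain large girth by the method of Margulis~\cite{Margulis}.

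\section{From low-error PCPs to robust network design with minimum congestion}
\label{sec:np}

Let $\cg(d)$ be the least congestion of a routing of $d$. The optimum of an instance $I$ is $\cg(I)=\max_{d\in\cD}\cg(d)$. For our lower bounds, an $\alpha$-approximation only has to return a number between $\cg(I)$ and $\alpha\cg(I)$. As in~\cite{ABL}, $\cD$ is described by linear inequalities in $d$ and in auxiliary variables. In all our instances this description has size polynomial in $n$. We allow parallel edges, since they can be merged. Logarithms are in base $2$, $[k]=\{1,\dots,k\}$, $t_+=\max\{t,0\}$, and $\delta(S)$ is the set of edges with exactly one end in $S$.

\begin{theorem}\label{thm:np}
There is a constant $c>0$ such that, unless $P=NP$, no polynomial-time algorithm approximates minimum congestion within $c\log n/\log\log n$.
\end{theorem}

We fix a family of expanders. There is a constant $\Delta\ge2$ such that, for every $N$, one can construct in time $N^{O(1)}$ a loopless multigraph $X_N$ on $[N]$ of maximum degree at most $\Delta$ satisfying
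\[
|\delta(S)|\ge|S|\qquad\text{whenever }|S|<N/2 .
\]
This follows from~\cite[Lemma 2.1]{Dinur} by deleting loops and repeating every edge a constant number of times. Throughout, $\varphi$ is a 3-SAT formula of length $m$, and $m$ is sufficiently large. The theorem follows from the next lemma.

\begin{lemma}\label{lem:np}
Given $\varphi$ and a prime $A$ with $11\le A\le\log m$, one can construct in time $m^{O(1)}A^{O(A)}$ an instance $I$ with $n\ge m$ vertices such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\cg(I)\ge A/(\Delta+3)$;
\item if $\varphi$ is unsatisfiable, then $\cg(I)\le4$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By Bertrand's postulate there is a prime $A$ between $\frac12\log m/\log\log m$ and $\log m/\log\log m$. For this prime, $A^{O(A)}=m^{O(1)}$. The reduction thus takes polynomial time, and $m\le n\le m^K$ for a constant $K$. Hence $\log n/\log\log n\le2KA$. For $c=1/(9K(\Delta+3))$, the ratio $c\log n/\log\log n$ is smaller than the gap $A/(4(\Delta+3))$. An algorithm with this ratio would decide whether $\varphi$ is satisfiable.
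\end{proof}

We now prepare the proof of Lemma~\ref{lem:np}, starting with two standard facts about flows. First, give the edges lengths $\ell_e\ge0$, and let $\dist_\ell(h)$ be the distance between the endpoints of commodity $h$. Summing length times load over all edges gives
\begin{equation}\label{eq:dual}
\cg(d)\sum_ec_e\ell_e\ \ge\ \sum_hd_h\dist_\ell(h).
\end{equation}
Second, by the max-flow min-cut theorem, supplies placed at the vertices can be sent to a set $T$ of sinks with congestion at most $K$ provided that
\begin{equation}\label{eq:cut}
\operatorname{supply}(S)\le K\,c(\delta(S))\qquad\text{for every vertex set $S$ disjoint from $T$.}
\end{equation}
This is useful because a commodity can be routed by sending its demand from both of its endpoints to a common vertex.

The source of hardness is the following PCP theorem of Dinur, Fischer, Kindler, Raz and Safra~\cite{DFKRS}. It is also stated and reproved in~\cite{DHK}.

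\begin{theorem}[\cite{DFKRS}]\label{thm:pcp}
For every $\varepsilon\in(0,1)$ there are a constant $q$ and a polynomial-time algorithm with the following property. Put $\rho=2^{-(\log m)^{1-\varepsilon}}$. The algorithm maps $\varphi$ to a list of constraints, each on at most $q$ variables, over an alphabet $\Sigma$ of size $(1/\rho)^{O(1)}$. If $\varphi$ is satisfiable, some assignment satisfies all constraints. Otherwise every assignment satisfies at most a fraction $\rho$ of them.
\end{theorem}

We turn these constraints into a polytope of nonnegative $N\times A$ matrices with row sums at most $1$. For such a matrix $x$, the \emph{excess} of row $i$ is
\[
r_i(x)=\sum_{b\in[A]}\Big(x_{ib}-\frac2A\Big)_+\le1 .
\]
For a map $\sigma:[N]\to[A]$, let $x^\sigma$ be the matrix whose $i$-th row has a $1$ in column $\sigma(i)$ and zeros elsewhere.

\begin{lemma}\label{lem:poly}
Fix $\varepsilon\in(0,1)$. Given $\varphi$ and a prime $A\le2^{(\log m)^{1-\varepsilon}}$, one can compute in time $m^{O(1)}$ an integer $N\ge m$ and a linear system whose solution set is nonempty and bounded. This set projects onto a polytope $\cP$ of nonnegative $N\times A$ matrices with row sums at most $1$, such that:
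\begin{itemize}
\item if $\varphi$ is satisfiable, then $x^\sigma\in\cP$ for some $\sigma$;
\item if $\varphi$ is unsatisfiable, then $\sum_ir_i(x)\le N/A$ for every $x\in\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:pcp} with $\varepsilon/2$. Then $\rho^{1/q}\le A^{-2}$ for large $m$. By repeating the list, we may assume that it has at least $m$ constraints.

Introduce a variable $\xi_{v,a}\ge0$ for each variable $v$ of the list and each $a\in\Sigma$. Introduce a variable $w_{C,\tau}\ge0$ for each constraint $C$ and each assignment $\tau$ to the variables of $C$ that satisfies $C$. Impose
\[
\sum_a\xi_{v,a}\le1,\qquad\sum_\tau w_{C,\tau}\le1,\qquad w_{C,\tau}\le\xi_{v,\tau(v)}\ \text{ for each variable $v$ of $C$.}
\]
Let $k\ge1$ be minimal with $A^k\ge|\Sigma|^q$. Identify $[A]$ with the field $\mathbb F_A$, and identify the assignments $\tau$ of each constraint with distinct vectors of $\mathbb F_A^k$. The rows of $x$ are indexed by the pairs $(C,f)$, where $f:\mathbb F_A^k\to\mathbb F_A$ is an affine map. We set
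\[
x_{(C,f),b}=\sum_{\tau:\,f(\tau)=b}w_{C,\tau}.
\]
There are $A^{k+1}=m^{O(1)}$ affine maps, so the system has polynomial size. Its solution set is bounded and contains $0$. An assignment satisfying all constraints gives a $0/1$ solution whose matrix has the form $x^\sigma$.

Suppose that $\varphi$ is unsatisfiable, and fix a solution. Assign values to the variables $v$ independently, so that $v$ receives $a$ with probability at least $\xi_{v,a}$. Constraint $C$ is satisfied with probability at least $\sum_\tau w_{C,\tau}^q$. Averaging over $C$ gives $\mathbb E_C\sum_\tau w_{C,\tau}^q\le\rho$. Moreover,
\[
\sum_\tau w_{C,\tau}^2\le\max_\tau w_{C,\tau}\le\Big(\sum_\tau w_{C,\tau}^q\Big)^{1/q}.
\]
Jensen's inequality therefore gives $\mathbb E_C\sum_\tau w_{C,\tau}^2\le\rho^{1/q}\le A^{-2}$.

Now fix $C$ and choose $f$ uniformly at random. The values $f(\tau)$ are uniform and pairwise independent. Hence $x_{(C,f),b}$ has mean $\mu\le1/A$ and variance at most $\frac1A\sum_\tau w_{C,\tau}^2$. Every real $t$ satisfies $(t-1/A)_+\le At^2/4$. Taking $t=x_{(C,f),b}-\mu$ and summing over $b$, we obtain
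\[
\mathbb E_f\,r_{(C,f)}(x)\le\frac A4\sum_\tau w_{C,\tau}^2 .
\]
The average excess of a row is thus at most $1/(4A)$.
\end{proof}

Our graphs will be lifts. Let $B$ be a multigraph, possibly with loops, whose edges are oriented. Let $\Gamma$ be a finite set, with a permutation $\pi_e$ of $\Gamma$ for each edge $e$. The \emph{lift} $\widetilde B$ has vertex set $V(B)\times\Gamma$. For each edge $e$ from $u$ to $v$ and each $y\in\Gamma$, it has an edge from $(u,y)$ to $(v,\pi_e(y))$, which we call a copy of $e$. Copies inherit capacities. Orientations never restrict routing.

A walk in $B$ has $|\Gamma|$ lifts, one starting at each copy of its first vertex. Exactly one of them ends at each copy of its last vertex. Together they use each copy of an edge $e$ as many times as the walk uses $e$. Consequently, a flow on walks of $B$ lifts to a flow in $\widetilde B$ in which every copy of a vertex or an edge has the same supply or load as the original.

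\begin{lemma}\label{lem:lift}
Suppose that each vertex of $B$ meets at most $\Lambda$ edges, where $\Lambda\ge2$, and let $g\ge1$ be an integer. In time polynomial in the size of $B$ and in $\Lambda^g$, one can construct a lift with $|\Gamma|\le\Lambda^{O(g)}$ that has no cycle of length at most $g$.
\end{lemma}

\begin{proof}
Greedily give each edge a color $k(e)\in[2\Lambda]$, so that distinct edges sharing a vertex have different colors. The matrices
$R=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
freely generate a free group (Sanov's theorem; see~\cite{Margulis}). Hence so do the conjugates $Z_k=R^kTR^{-k}$, $k\in[2\Lambda]$. The maximum absolute row sum of $Z_k^{\pm1}$ is at most $L=3(4\Lambda+1)^2$. Put $Q=L^g+2$, $\Gamma=SL_2(\mathbb Z/Q\mathbb Z)$ and $\pi_e(y)=yZ_{k(e)}$. Then $|\Gamma|\le Q^4$.

A cycle of length at most $g$ in the lift gives a nonempty word of length at most $g$ in the $Z_k^{\pm1}$ that equals the identity modulo $Q$. The word is reduced: by the choice of colors, a cancellation would mean that the cycle traverses an edge and immediately returns along it. Over $\mathbb Z$, the word is therefore a matrix different from the identity. Its entries have absolute value at most $L^g=Q-2$, so it also differs from the identity modulo $Q$. This is a contradiction.
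\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:np}]
Take $N$ and $\cP$ from Lemma~\ref{lem:poly} with $\varepsilon=1/2$. Let $B$ be the expander $X_N$ with unit capacities, together with $A$ loops $e_{i1},\dots,e_{iA}$ of capacity $1/A$ at each vertex $i$. Apply Lemma~\ref{lem:lift} with $\Lambda=\Delta+A$ and $g=A$. Form $G$ by joining a new vertex $z$ to every vertex of $\widetilde B$ with an edge of capacity $1/A$.

There is one commodity between the two ends of each copy of each loop. A vector belongs to $\cD$ if, for some $x\in\cP$, every commodity arising from $e_{ib}$ has demand $x_{ib}$. We have $n=N|\Gamma|+1$ and $|\Gamma|\le A^{O(A)}$, as required.

Suppose that $\varphi$ is satisfiable, and use the demands given by $x^\sigma\in\cP$. Give length $A$ to the edges at $z$ and to the copies of the loops $e_{i\sigma(i)}$. Give length $1$ to all other edges. Then
\[
\sum_ec_e\ell_e\le N|\Gamma|\Big(\frac\Delta2+3\Big).
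\]
There are $N|\Gamma|$ commodities of demand $1$, and each has its endpoints at distance at least $A$. Indeed, its own edge has length $A$, and a path through $z$ has length at least $2A$. Any other path closes a cycle of $\widetilde B$ with that edge, so it has at least $A$ edges. Inequality~\eqref{eq:dual} gives $\cg(I)\ge A/(\Delta+3)$.

Suppose that $\varphi$ is unsatisfiable, and let $x\in\cP$. Each commodity sends $\min\{x_{ib},2/A\}$ along its own edge, which causes congestion at most $2$ there. We send the rest of its demand from both endpoints to $z$, using only the other edges. Each copy of vertex $i$ then has supply $2r_i(x)$. By lifting, it suffices to route these supplies in $X_N$ with $z$ attached. We check~\eqref{eq:cut} with $K=4$ for a set $S\subseteq[N]$. If $|S|<N/2$, its supply is at most $2|S|$, and at least $|S|$ expander edges leave it. If $|S|\ge N/2$, its supply is at most $2N/A$, and its edges to $z$ have total capacity at least $N/(2A)$. Hence $\cg(I)\le4$.
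\end{proof}

\section{An $\Omega(\log n/\sqrt{\log\log n})$ approximability lower bound}

To go beyond $\log n/\log\log n$, we allow the reduction subexponential time and rely on the following assumption.

\begin{conjecture}[ETH~\cite{IPZ}]\label{conj:eth}
There is no algorithm that decides 3-SAT formulas with $M$ clauses in time $2^{o(M)}$.
\end{conjecture}

\begin{theorem}\label{thm:eth}
Under Conjecture~\ref{conj:eth}, there is a constant $c>0$ such that no polynomial-time algorithm approximates minimum congestion within $c\log n/\sqrt{\log\log n}$.
\end{theorem}

\begin{lemma}\label{lem:eth}
Given $\varphi$, an integer $\gamma\ge1$ and a prime $A$ with $11\le A\le\sqrt{\log m}$, one can construct in time $m^{O(\gamma)}$ an instance $I_\gamma$ with $n\ge m^\gamma$ vertices such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\cg(I_\gamma)\ge\gamma A/(3(\Delta+2))$;
\item if $\varphi$ is unsatisfiable, then $\cg(I_\gamma)\le8(\Delta+2)$.
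\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Take $\gamma=\lceil\sqrt m\,\rceil$ and a prime $A$ between $\frac12\sqrt{\log m}$ and $\sqrt{\log m}$. Then $\log n\le K\gamma\log m$ for a constant $K$, and $\log\log n\ge\log\gamma\ge\frac12\log m$. Therefore
\[
\frac{\log n}{\sqrt{\log\log n}}\le\sqrt2\,K\gamma\sqrt{\log m}\le3K\gamma A .
\]
The gap in Lemma~\ref{lem:eth} is $\gamma A/(24(\Delta+2)^2)$. If $c<1/(72K(\Delta+2)^2)$, an approximation algorithm with the stated ratio decides $\varphi$ in total time $2^{O(\sqrt m\log m)}$. A formula with $M$ clauses can be written with length $m=O(M\log M)$, so this time is $2^{o(M)}$.
\end{proof}

A weaker assumption is enough for the same conclusion, with another constant $c$. If 3-SAT cannot be decided in time $2^{O(m^\beta)}$ for some fixed $\beta>0$, the argument works with $\gamma=\lceil m^{\beta/2}\rceil$.

We will prove Lemma~\ref{lem:eth} by substituting networks for edges. Any increase in the sum $\sum_ec_e\ell_e$ caused by one substitution would be compounded over the $\gamma$ levels. We avoid such an increase by using lengths of a special form.

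A \emph{unit network} is a capacitated graph with terminals $s,t$ and an orientation of its edges, such that sending $c_e$ units along every oriented edge $e$ is an $s$--$t$ flow of value $1$. We call this its \emph{saturating flow}. A \emph{potential} is a function $p$ on the vertices with $p(s)=0$ and $p(t)=1$ that does not decrease along any oriented edge. It gives an edge $e$ from $u$ to $v$ the length $\ell_e=p(v)-p(u)$. Flow conservation implies
\begin{equation}\label{eq:unit}
\sum_ec_e\ell_e=1 .
\end{equation}
Distances are still measured along undirected paths. The distance between $u$ and $v$ is at least $|p(u)-p(v)|$. The distance between $s$ and $t$ is exactly $1$, because there is a directed $s$--$t$ path. Define
\[
\operatorname{gain}(d,p)=\sum_hd_h\dist_\ell(h).
\]
By~\eqref{eq:dual} and~\eqref{eq:unit}, $\cg(d)\ge\operatorname{gain}(d,p)$.

The next lemma provides a unit network with gain $\Omega(A)$. The intended path of each commodity goes back and forth $A$ times between two potential values. It can thus be long even though its endpoints have the same potential.

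\begin{lemma}\label{lem:gadget}
Given $N\ge2$ and $A\ge2$, one can construct in time $N^{O(1)}2^{O(A^2)}$ a unit network $H$, a set of commodities, and a linear map $x\mapsto d(x)$ from nonnegative $N\times A$ matrices to demand vectors, such that:
\begin{enumerate}
\item[(i)] for every $\sigma:[N]\to[A]$, some potential $p$ has $\operatorname{gain}(d(x^\sigma),p)\ge A/(3(\Delta+2))$;
\item[(ii)] if $x$ has row sums at most $1$ and $\sum_ir_i(x)\le N/A$, then $\cg(d(x))\le2\Delta+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} The base graph $B$ has \emph{junctions} $(j,i)$ for $0\le j\le3A$ and $i\in[N]$. We call $j$ the layer of $(j,i)$. For each $j<3A$, add the following edges, all of capacity $1$.
\begin{itemize}
\item For each edge $\{i,i'\}$ of $X_N$, add two \emph{cross edges}, from $(j,i)$ to $(j+1,i')$ and from $(j,i')$ to $(j+1,i)$.
\item For each $i$, add a \emph{chain} $v_0,v_1,\dots,v_A$, where $v_0=(j,i)$, $v_A=(j+1,i)$ and the other vertices are new. For each $b\in[A]$, it has two parallel edges from $v_{b-1}$ to $v_b$. We call this pair \emph{slot} $b$.
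\end{itemize}
Every vertex meets at most $2\Delta+4$ edges. Except at the junctions of layers $0$ and $3A$, in-degrees equal out-degrees.

Apply Lemma~\ref{lem:lift} with $g=2A^2+2A$. As $\Delta$ is a constant, $|\Gamma|\le2^{O(A^2)}$. Obtain $H$ from $\widetilde B$ by merging all copies of the junctions of layer $0$ into $s$, and all those of layer $3A$ into $t$. One unit on every edge is then an $s$--$t$ flow of value
\[
\kappa=|\Gamma|\big(2|E(X_N)|+2N\big)\le(\Delta+2)N|\Gamma| .
\]

Call the layers $j$ with $A\le j<2A$ the \emph{middle} layers. For a middle junction $(j,i)$ and $b\in[A]$, define a closed walk $W_{jib}$ in the chain starting at $(j,i)$. It starts at $v_{b-1}$, goes to $v_b$ on the first edge of slot $b$, returns on the second edge, and makes this round trip $A$ times in all. The walk has $2A\le g$ edges and never returns along the edge it has just used. Each of its lifts is therefore a path. For each lift, create a commodity between its endpoints with demand $x_{ib}$.

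Dividing all capacities and demands by $\kappa$ makes $H$ a unit network and does not change congestion. We work with the undivided values below.

\emph{Proof of (i).} Give height $2Aj$ to the junctions of layer $j$. In the chain starting at $(j,i)$, give $v_b$ the height
\[
2Aj+b\quad\text{if }b<\sigma(i),\qquad 2Aj+A+b\quad\text{if }b\ge\sigma(i).
\]
These rules agree at $v_0$ and $v_A$. Copies inherit heights, so $s$ has height $0$ and $t$ has height $6A^2$. Take height differences as lengths. Every edge has length at least $1$, and the edges of slot $\sigma(i)$ have length $A+1$.

The commodities of demand $1$ arise from the walks $W_{ji\sigma(i)}$, and there are $AN|\Gamma|$ of them. We claim that each has its endpoints at distance at least $2A^2$. There are three kinds of paths to consider.
\begin{itemize}
\item Its own path has length $2A(A+1)$.
\item A path through $s$ or $t$ has length at least $4A^2$, since both endpoints have heights in $[2A^2,4A^2]$.
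\item Any other path lies in $\widetilde B$, and its union with the commodity's own path contains a cycle. It therefore has more than $g-2A=2A^2$ edges.
\end{itemize}
This proves the claim. Dividing heights by $6A^2$ gives a potential. After demands are divided by $\kappa$, its gain is at least
\[
\frac{AN|\Gamma|\cdot2A^2}{\kappa\cdot6A^2}\ge\frac A{3(\Delta+2)} .
\]

\emph{Proof of (ii).} Each commodity first sends $\min\{x_{ib},2/A\}$ along its own path. The walk $W_{jib}$ uses each edge of its slot $A$ times, so this puts load at most $2$ on every edge.

We send the remaining demand from both endpoints to $t$. In a middle chain with index $i$, each copy of $v_{b-1}$ has supply $2(x_{ib}-2/A)_+$. By lifting, it suffices to send these supplies to layer $3A$ in $B$. First move them back along their chains to $v_0$. This adds load at most $2r_i(x)\le2$, and leaves supply $2r_i(x)$ at each middle junction $(j,i)$. The total supply is at most $A\cdot2N/A=2N$.

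Now regard each chain as a single edge of capacity $1$. We check~\eqref{eq:cut} with $K=2\Delta$. Let $S$ be a set of junctions that avoids layer $3A$, and put $S_j=\{i:(j,i)\in S\}$.

Suppose that $|S_j|\ge N/2$ for some middle layer $j$. For each $i\in S_j$, follow the chains with index $i$ from $(j,i)$ to layer $3A$. These paths are disjoint and each leaves $S$. Hence $|\delta(S)|\ge N/2$, and the supply of $S$ is at most $4|\delta(S)|\le2\Delta|\delta(S)|$.

Otherwise, fix a middle layer $j$. By expansion, at least $|S_j|$ cross edges go from a junction $(j,i)$ with $i\in S_j$ to a junction $(j+1,i')$ with $i'\notin S_j$. If such an edge is not in $\delta(S)$, then $(j+1,i')\in S$, so the chain from $(j,i')$ to $(j+1,i')$ is in $\delta(S)$. Each chain arises in this way from at most $\Delta$ cross edges. Thus $\delta(S)$ has at least $|S_j|/\Delta$ edges between layers $j$ and $j+1$, while the supply of $S$ in layer $j$ is at most $2|S_j|$. Summing over the middle layers proves~\eqref{eq:cut}.

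The three stages together put load at most $2+2+2\Delta$ on each edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eth}]
Take $N$ and $\cP$ from Lemma~\ref{lem:poly} with $\varepsilon=1/2$, and take $H$ from Lemma~\ref{lem:gadget}. Since $A^2\le\log m$, the size of $H$ is $m^{O(1)}$.

\emph{Construction.} We define instances $I_k$ on unit networks, with demand polytopes $\cD_k$. The instance $I_0$ is a single edge of capacity $1$ from $s$ to $t$, with no commodities.

To obtain $I_{k+1}$, replace each edge $e$ of $H$, oriented from $u$ to $v$, by $N$ internally disjoint \emph{branches} from $u$ to $v$. Each branch consists of $A$ copies of $I_k$ in series, with capacities multiplied by $c_e/N$. The $b$-th copy on branch $i$ is called $(e,i,b)$. The result is again a unit network. Its commodities are those of $H$ and those of all the copies. A vector belongs to $\cD_{k+1}$ if there is an $x\in\cP$ such that:
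\begin{itemize}
\item the commodities of $H$ have demands $d(x)$;
\item the demand vector of each copy $(e,i,b)$ lies in $\frac{c_e}Nx_{ib}\,\cD_k$.
\end{itemize}
These conditions have a linear description. Suppose that $\cD_k$ is a projection of a nonempty bounded set $\{\psi:F\psi\le\theta\}$. For every $\eta\ge0$, the set $\eta\cD_k$ is the corresponding projection of $\{\psi:F\psi\le\eta\theta\}$. For $\eta=0$ this holds because boundedness forces $\psi=0$. Substituting $\eta=c_ex_{ib}/N$ for each copy gives a linear system for $\cD_{k+1}$, whose solution set is again nonempty and bounded.

Each level multiplies the numbers of edges, variables and inequalities by $m^{O(1)}$, and all numbers have $O(\gamma\log m)$ bits. Hence $I_\gamma$ is built in time $m^{O(\gamma)}$. It has at least $N^\gamma\ge m^\gamma$ vertices, so its size is polynomial in $n$.

\emph{Satisfiable formulas.} Let $x^\sigma\in\cP$ and $a=A/(3(\Delta+2))$. We show by induction that there are $d^k\in\cD_k$ and a potential $p_k$ of $I_k$ with gain at least $ka$. This is trivial for $k=0$.

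Let $p$ be the potential of $H$ given by Lemma~\ref{lem:gadget}(i), and let $\ell$ be its lengths. To define $d^{k+1}$, give the commodities of $H$ the demands $d(x^\sigma)$. Give each \emph{active} copy $(e,i,\sigma(i))$ the demands $(c_e/N)d^k$, and give all other copies zero demand. To define $p_{k+1}$, keep $p$ on the vertices of $H$. On branch $i$ of an edge $e$ from $u$ to $v$, use the constant $p(u)$ before the active copy, the function $p(u)+\ell_ep_k$ on the active copy, and the constant $p(v)$ after it.

A path that crosses the replacement of $e$ has length at least $\ell_e$ there. Distances between vertices of $H$ therefore do not decrease, and the commodities of $H$ contribute at least $a$ to the gain.

A path between two vertices of an active copy can leave the copy only at one of its terminals, and must return at the other. This excursion has length at least $\ell_e$, which is the distance between the terminals inside the copy. Distances within the copy are thus $\ell_e$ times those of $I_k$. By~\eqref{eq:unit}, the total gain is at least
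\[
a+\sum_{e\in E(H)}\ \sum_{i\in[N]}\frac{c_e}N\,\ell_e\,ka=(k+1)a .
\]
It follows that $\cg(I_\gamma)\ge\gamma a$.

\emph{Unsatisfiable formulas.} Put $K=2\Delta+4$. We show by induction that $\cg(I_k)\le4K$, which is trivial for $k=0$. Consider a vector of $\cD_{k+1}$ and its matrix $x\in\cP$. Call row $i$, and every branch with index $i$, \emph{light} if $x_{ib}\le1/2$ for all $b$. A row that is not light has excess greater than $1/2-2/A>1/4$. There are at most $4N/A<N/2$ such rows, by Lemma~\ref{lem:poly}.

By induction, each copy $(e,i,b)$ can route its own demands internally with congestion at most $4Kx_{ib}$. This is at most $2K$ on light branches and at most $4K$ on the others.

By Lemma~\ref{lem:gadget}(ii), $d(x)$ can be routed in $H$ with load at most $Kc_e$ on each edge $e$. Split the traffic of $e$ equally among its light branches, so that each receives at most $2Kc_e/N$. Send this traffic through each copy in proportion to the saturating flow of the copy, which has value $c_e/N$. This adds congestion at most $2K$ on light branches and nothing on the others. The total congestion is at most $4K=8(\Delta+2)$.
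\end{proof}

\section{From congestion to linear reservation costs}\label{sec:lin}

The Lagrangian reduction of~\cite[Lemma 4.1]{ABL} states the following. Suppose that a polynomial-time algorithm returns, for all prices $\lambda\ge0$, a feasible reservation of cost at most $\alpha$ times the optimum. Then one can compute in polynomial time a number between $\cg(I)$ and $\alpha\cg(I)$. The reduction calls the algorithm only on the graph and the polytope of $I$, so it preserves $n$. Combining it with Theorems~\ref{thm:np} and~\ref{thm:eth} gives the next result.

\begin{theorem}\label{thm:lin}
There is a constant $c>0$ such that the linear cost problem has no polynomial-time approximation within $c\log n/\log\log n$ unless $P=NP$, and none within $c\log n/\sqrt{\log\log n}$ unless ETH fails.
\end{theorem}

\section{Restriction to two given paths per commodity, and directed graphs}

In the constructions above, the gap is limited by the girth that we can afford. Girth is no longer needed when unintended paths are forbidden, either explicitly or by edge directions. We can then take $A$ much larger.

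\begin{theorem}\label{thm:two}
Let $\varepsilon\in(0,1)$. Unless $P=NP$, neither minimum congestion nor linear cost can be approximated in polynomial time within $2^{(\log n)^{1-\varepsilon}}$ in either of the following settings:
\begin{enumerate}
\item[(i)] the graph is undirected, and each commodity is restricted to two given paths;
\item[(ii)] the graph is directed, all paths are allowed, and all commodities have the same sink.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:poly} with $\varepsilon/2$ and a prime $A$ between $\frac12\,2^{(\log m)^{1-\varepsilon/2}}$ and $2^{(\log m)^{1-\varepsilon/2}}$. Create vertices $z$, $t$ and $s_{ib}$ for $i\in[N]$ and $b\in[A]$. Add edges $s_{ib}t$ of capacity $1/A$, edges $s_{ib}z$ of capacity $1$, and one edge $zt$ of capacity $N/A$. Commodity $(i,b)$ goes from $s_{ib}$ to $t$ and has demand $x_{ib}$, where $x$ ranges over $\cP$. Its two paths are the edge $s_{ib}t$ and the path $s_{ib},z,t$. If the edges are directed as written, it has no other path. The same instance thus serves for (i) and (ii).

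If $\varphi$ is unsatisfiable, send $\min\{x_{ib},2/A\}$ directly and the rest through $z$. The load on $zt$ is $\sum_ir_i(x)\le N/A$, so the congestion is at most $2$.

If $\varphi$ is satisfiable, take $x=x^\sigma$. Each of the $N$ units of demand must use $zt$ or one of the $N$ edges $s_{i\sigma(i)}t$. These edges have total capacity $2N/A$, so the congestion is at least $A/2$.

Since $n=NA+2=m^{O(1)}$, the gap $A/4$ exceeds $2^{(\log n)^{1-\varepsilon}}$ for large $m$. This proves the claim for congestion. The reduction recalled in Section~\ref{sec:lin} depends on the routing model only through the polyhedron of feasible reservations. It therefore applies in both settings and gives the claim for linear costs.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABL} Y. Al-Najjar, W. Ben-Ameur, J. Leguay, On the approximability of robust network design, Theoretical Computer Science 860 (2021). Statement numbers refer to arXiv:2009.12291.
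\bibitem{ABLdir} Y. Al-Najjar, W. Ben-Ameur, J. Leguay, Approximability of robust network design: the directed case, STACS 2022, LIPIcs 219, 6:1--6:16.
\bibitem{Andrews} M. Andrews, Hardness of buy-at-bulk network design, FOCS 2004.
\bibitem{AZ} M. Andrews, L. Zhang, Hardness of the undirected congestion minimization problem, SIAM Journal on Computing 37 (2007).
\bibitem{Azar} Y. Azar, E. Cohen, A. Fiat, H. Kaplan, H. R\"acke, Optimal oblivious routing in polynomial time, STOC 2003.
\bibitem{BR} M. Bellare, P. Rogaway, The complexity of approximating a nonlinear program, Mathematical Programming 69 (1995).
\bibitem{BK} W. Ben-Ameur, H. Kerivin, Routing of uncertain traffic demands, Optimization and Engineering 6 (2005).
\bibitem{Chekuri} C. Chekuri, Routing and network design with robustness to changing or uncertain traffic demands, SIGACT News 38 (2007).
\bibitem{COSS} C. Chekuri, G. Oriolo, M. G. Scutell\`a, F. B. Shepherd, Hardness of robust network design, Networks 50 (2007).
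\bibitem{Dinur} I. Dinur, The PCP theorem by gap amplification, Journal of the ACM 54 (2007).
\bibitem{DFKRS} I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra, PCP characterizations of NP: toward a polynomially-small error-probability, Computational Complexity 20 (2011).
\bibitem{DHK} I. Dinur, P. Harsha, G. Kindler, Polynomially low error PCPs with polyloglog $n$ queries via modular composition, STOC 2015; arXiv:1505.06362.
\bibitem{FL} U. Feige, L. Lov\'asz, Two-prover one-round proof systems: their power and their problems, STOC 1992.
\bibitem{GOS} N. Goyal, N. Olver, F. B. Shepherd, Dynamic vs.\ oblivious routing in network design, Algorithmica 61 (2011); arXiv:1309.4140.
\bibitem{Gupta} A. Gupta, J. Kleinberg, A. Kumar, R. Rastogi, B. Yener, Provisioning a virtual private network: a network design problem for multicommodity flow, STOC 2001.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane, Which problems have strongly exponential complexity?, Journal of Computer and System Sciences 63 (2001).
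\bibitem{Margulis} G. A. Margulis, Explicit constructions of graphs without short cycles and low density codes, Combinatorica 2 (1982) 71--78.
\bibitem{Racke} H. R\"acke, Optimal hierarchical decompositions for congestion minimization in networks, STOC 2008.
\end{thebibliography}

\end{document}
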